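\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\newcommand{\SURE}{\operatorname{SURE}}
\newcommand{\Regret}{\operatorname{Regret}}
\newcommand{\PM}{\mathcal{P}(M)}
\newcommand{\hG}{\widehat{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Fast rates for Stein's unbiased risk estimate\\ without covering numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Why does minimizing Stein's unbiased risk estimate (SURE) over all priors on an interval lead to an almost parametric empirical Bayes regret? For priors on $[-M,M]$, Ghosh, Ignatiadis, Koehler and Lee proved a high-probability bound of order $(1+M)^6\log^4 n/n$. Their proof combines entropy bounds for regularized scores, Fourier interpolation in a complex strip, Talagrand's inequality and iterated localization. We give a short proof that needs none of these. Its tools are integration by parts and Bernstein's inequality for bounded random variables. The new argument also improves the bound, to $(1+M)^4\log^3 n/n$ with high probability and to $(1+M)^4\log^2 n/n$ in expectation. For fixed $M$, the latter is within a factor $(\log\log n)^2$ of the minimax rate.
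\end{abstract}

\section{Introduction}
\label{sec:introduction}

Stein's unbiased risk estimate \citep[SURE]{stein1981estimation} evaluates a denoiser from noisy data alone, and so it can be used to learn a prior. Suppose we observe $Z_1,\dotsc,Z_n$ from the model
\begin{equation}
\label{eq:model}
\mu_i \overset{\mathrm{iid}}{\sim} G_\star,\qquad Z_i \mid \mu_i \overset{\mathrm{ind}}{\sim} \mathrm{N}(\mu_i,1),
\end{equation}
where $G_\star$ is an unknown member of $\PM$, the set of probability distributions on $[-M,M]$. A candidate prior $G$ has marginal density $f_G(z)=\int\varphi(z-u)\,G(du)$, with $\varphi$ the standard Gaussian density, and score $s_G=f_G'/f_G$. Its Bayes denoiser is $t_G(z)=z+s_G(z)$ \citep{efron2011tweedie}, and the risk of this denoiser is estimated without bias by
\begin{equation}
\label{eq:sure}
\SURE(G):=1+\frac1n\sum_{i=1}^n\left\{s_G(Z_i)^2+2s_G'(Z_i)\right\}.
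\end{equation}
Apart from the constant, this is the score matching criterion of \citet{hyvarinen2005estimation}. The excess risk of $t_G$ over the oracle $t_{G_\star}$ on a new observation is the Fisher divergence
\begin{equation}
\label{eq:regret}
\Regret(G_\star,G):=\int\{s_G(z)-s_{G_\star}(z)\}^2f_{G_\star}(z)\,dz.
\end{equation}

Let $\hG$ minimize~\eqref{eq:sure} over $\PM$. The main theorem of \citet[Theorem~3]{ghosh2025stein} states that, for a universal constant $C$ and with probability at least $1-n^{-2}$,
\begin{equation}
\label{eq:original}
\Regret(G_\star,\hG)\le C\,\frac{(1+M)^6\log^4 n}{n}.
\end{equation}
The obstacle is that SURE involves the derivative of the score, while the regret does not. Their proof therefore has two parts. The first bounds the derivative of $s_G-s_{G_\star}$ in terms of the regret. The second, and longer, part controls an empirical process indexed by $G$. It regularizes the scores, covers them and their derivatives by moment matching, bounds two local Rademacher complexities, compares empirical and population norms, and applies Talagrand's inequality along a sequence of shrinking radii.

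Our point is that the second part becomes unnecessary once the first is carried one derivative further. We proceed as follows.
\begin{itemize}[noitemsep, leftmargin=*]
\item We bound the first \emph{two} derivatives of $s_G-s_{G_\star}$ in terms of the regret, using two integrations by parts (Lemma~\ref{lemm:derivatives}).
\item We bound the sampling error of \emph{every} continuously differentiable function in terms of its size, the size of its derivative, and a single random variable (Lemma~\ref{lemm:sampling}). No function class enters, so there is nothing to cover or to localize.
\item Applying the second lemma to the excess loss gives~\eqref{eq:original} with smaller powers of both $M$ and $\log n$ (Theorem~\ref{theo:main}).
\end{itemize}
The complete argument consists of Section~\ref{sec:setting}, the statements in Section~\ref{sec:elements}, and Appendix~\ref{sec:proofs}. We do not treat the multivariate and covariate-dependent results of \citet{ghosh2025stein}.

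\subsection{Related work}

\paragraph{Connection to empirical Bayes literature.}
The only earlier analyses of $\hG$ with fast rates that we know are the two in \citet{ghosh2025stein}. They differ in the derivative bound, which rests either on interpolation in a complex strip (their Theorem~12) or, with a weaker conclusion, on a log-Sobolev inequality (their Remark~13). Both rely on the empirical process argument described above.

Lemma~\ref{lemm:derivatives} builds on two ideas from work that bounds the regret by the Hellinger distance. A three-term recursion for the norms of successive derivatives was introduced by \citet[Lemma~1]{jiang2009general}, and \citet{ghosh2025stein} adapted it to second derivatives. The device of dividing out the Gaussian factor and moving the denominator into the weight is taken from \citet{chen2026sharp}, who combine it with polynomial approximation. We apply these ideas to the numerator of $s_G-s_{G_\star}$, and we derive the recursion from the one-dimensional Bochner formula \citep{bakry2014analysis}, whose Gaussian case is the second-order Stein identity \citep{stein1981estimation, bellec2021second}. This requires a bound only on the second derivative of the log-weight. Such a bound holds on the whole line, so no regularization is needed.

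\paragraph{Connection to score matching literature.}
\citet{yakovlev2025implicit} obtain fast rates for score matching with neural networks. They control derivatives by weighted Gagliardo--Nirenberg inequalities, and then use localized empirical process theory. We replace the latter step by Lemma~\ref{lemm:sampling}. The principle behind that lemma, that the empirical measure is close to the population in a weighted negative Sobolev norm, is familiar from the study of empirical transport distances; see \citet{bobkov2019one}.

\section{The setting}
\label{sec:setting}

We abbreviate the subscript $G_\star$ to $\star$. Let $P$ be the distribution with density $f_\star$ and let $P_n$ be the empirical distribution of $Z_1,\dotsc,Z_n$. We write $Pg=\int g\,dP$, $\|g\|^2=Pg^2$ and $\|g\|_\infty=\sup|g|$. The symbol $\lesssim$ hides a universal constant.

For $G\in\PM$, put
\[
r_G(z):=\frac{f_G(z)}{\varphi(z)}=\int e^{uz-u^2/2}\,G(du),\qquad\text{so that}\qquad t_G=\frac{r_G'}{r_G}.
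\]
Differentiation under the integral shows that $t_G(z)$ and $t_G'(z)$ are the mean and the variance of the posterior distribution, which is proportional to $e^{uz-u^2/2}G(du)$. Hence
\begin{equation}
\label{eq:posterior}
|t_G|\le M,\qquad 0\le t_G'\le M^2.
\end{equation}
To each $G\in\PM$ we attach the score error and the excess loss,
\[
h:=s_G-s_\star=t_G-t_\star,\qquad \ell:=h^2+2s_\star h+2h',
\]
leaving their dependence on $G$ implicit. Substituting $s_G=s_\star+h$ in~\eqref{eq:sure}, and using $P(s_\star h+h')=\int(hf_\star)'\,dz=0$, we get
\begin{equation}
\label{eq:excess}
P_n\ell=\SURE(G)-\SURE(G_\star),\qquad P\ell=\|h\|^2=\Regret(G_\star,G).
\end{equation}
Thus it suffices to bound $(P-P_n)\ell$ by half of $\|h\|^2$ plus a small remainder.

\section{Statistical guarantees for SURE minimization}
\label{sec:guarantees}

\begin{theo}[Regret of SURE minimization]
\label{theo:main}
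Suppose that~\eqref{eq:model} holds with $G_\star\in\PM$ and $n\ge2$. Let $\hG\in\PM$ be any estimator with $\SURE(\hG)\le\SURE(G_\star)$, for instance a minimizer of SURE over $\PM$. There is a universal constant $C$ such that, with probability at least $1-n^{-2}$,
\[
\Regret(G_\star,\hG)\le C\,\frac{(1+M)^4\log^3 n}{n}.
\]
Moreover, $\EE[\Regret(G_\star,\hG)]\le C(1+M)^4\log^2 n/n$.
\end{theo}

The first claim implies~\eqref{eq:original} for all $M$ and all $n\ge2$, and for $n=1$ there is nothing to prove. For fixed $M>0$, the minimax expected regret has order $n^{-1}(\log n/\log\log n)^2$ \citep{polyanskiy2021sharp, chen2026sharp}, a rate attained by the constrained nonparametric maximum likelihood estimator \citep{hundrieser2026minimax}. The second claim places SURE within a factor $(\log\log n)^2$ of this rate.

\begin{rema}[Light-tailed priors]
\citet[Corollary~4]{ghosh2025stein} extend~\eqref{eq:original} to priors with $\int e^{u^2/\tau^2}G_\star(du)\le2$, by truncating at $M=2\tau\sqrt{\log n}$. Their reduction uses~\eqref{eq:original} only through its statement. Inserting Theorem~\ref{theo:main} improves their rate from $(1+\tau)^6\log^7n/n$ to $(1+\tau)^4\log^5n/n$.
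\end{rema}

\section{Proof elements}
\label{sec:elements}

Replacing $M$ by $\max\{M,1\}$ preserves the hypotheses of Theorem~\ref{theo:main}, so from now on $M\ge1$ and $n\ge2$. The proof uses a single scale,
\[
T:=5M\sqrt{\log n},\qquad I:=[-T,T],\qquad J:=[-T,T+1].
\]
Note that $T\ge4M$ and $T\ge M+\sqrt{10\log n}$. By~\eqref{eq:posterior}, $|s_\star(z)|\le|z|+M$ and $|s_\star'|\le M^2$. Together with the Gaussian tail bound, this gives
\begin{equation}
\label{eq:scale}
|s_\star|\le2T\ \text{ on }J,\qquad |s_\star'|\le T^2,\qquad P(I^c)\le2n^{-5}\le n^{-4}.
\end{equation}

The first lemma is deterministic. It says that each differentiation of $h$ costs a factor $T$, up to a negligible error.

\begin{lemm}[Derivatives of the score error]
\label{lemm:derivatives}
For every $G\in\PM$ and $k=0,1,2$,
\[
\|h^{(k)}\|_\infty\le6(2M)^{k+1},\qquad \|h^{(k)}\|\le6T^k\left(\|h\|+2M/\sqrt n\right).
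\]
\end{lemm}

The proof works with the numerator $p$ of $h=p/q$, where $q=r_Gr_\star$. The reason is that the $k$th derivative of $h$ can grow like $k!$, whereas $p^{(k)}/q$ grows at most geometrically.

The second lemma contains all of the probability, and it does not mention $G$.

\begin{lemm}[Sampling error of smooth functions]
\label{lemm:sampling}
There is a random variable $X\ge0$ with $\EE[e^{X/4}]\le5$ such that, simultaneously for all $g\in C^1(\RR)$,
\[
|(P_n-P)(g\ind_I)|\le5\|D_g\|\sqrt{\frac Xn}+3T\|D_g\|_\infty\frac Xn,\qquad\text{where }D_g:=(T|g|+|g'|)\ind_J.
\]
\end{lemm}

The proof writes $g$ as a superposition of fixed windows of length $1/T$, on each of which $f_\star$ varies by a bounded factor. The variable $X$ is the average standardized sampling error of these windows.

\appendix

\section{Proofs for Sections~\ref{sec:guarantees} and~\ref{sec:elements}}
\label{sec:proofs}

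\subsection{Proof of Lemma~\ref{lemm:derivatives}}

\begin{proof}
Put $b:=2M$, $q:=r_Gr_\star$ and $p:=hq=r_G'r_\star-r_Gr_\star'$. For every $k\ge0$,
\[
p^{(k)}(z)=\iint(u-v)(u+v)^ke^{(u+v)z-(u^2+v^2)/2}\,G(du)\,G_\star(dv),
\]
and $q^{(k)}(z)$ is the same integral without the factor $u-v$. Therefore
\begin{equation}
\label{eq:pq}
|p^{(k)}|\le b^{k+1}q,\qquad |q^{(k)}|\le b^kq.
\end{equation}
Define $U$ by $e^{-U}:=f_\star/q^2=\varphi/(r_G^2r_\star)$. Then $U'=z+2t_G+t_\star$, and~\eqref{eq:posterior} gives $U''\le1+3M^2\le b^2$. Let
\[
\Delta_k:=\int(p^{(k)})^2e^{-U}dz=\|p^{(k)}/q\|^2,\qquad a_k:=\Delta_k/b^{2k+2},
\]
so that $\Delta_0=\|h\|^2$ and, by~\eqref{eq:pq}, $0\le a_k\le1$.

\medskip\noindent\textbf{A recursion.}
Fix $k\ge1$ and write $g=p^{(k)}$. The derivatives of $p^{(k-1)}ge^{-U}$ and of $U'g^2e^{-U}$ integrate to zero, because by~\eqref{eq:pq} every term involved is at most a multiple of $(1+z^2)f_\star(z)$. This yields, respectively,
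\begin{gather*}
\Delta_k=\int p^{(k-1)}(U'g-g')e^{-U}dz,\\
\int(U'g-g')^2e^{-U}dz=\int\{(g')^2+U''g^2\}e^{-U}dz\le\Delta_{k+1}+b^2\Delta_k.
\end{gather*}
By Cauchy--Schwarz, $\Delta_k^2\le\Delta_{k-1}(\Delta_{k+1}+b^2\Delta_k)$, that is,
\begin{equation}
\label{eq:recursion}
a_k^2\le a_{k-1}(a_k+a_{k+1}).
\end{equation}

\noindent\textbf{Solving the recursion.}
For $j\ge1$, \eqref{eq:recursion} shows that $a_k>ja_{k-1}$ implies $a_{k+1}>(j-1)a_k$. Take $m:=\lceil\log_2n\rceil+1$, so that $m!\ge2^{m-1}\ge n$. If $a_k>(m+1)a_{k-1}$, then $m$ uses of this implication give $1\ge a_{k+m}>m!\,a_k$, and so $a_k<1/n$. In all cases, therefore,
\[
a_k+1/n\le(m+1)a_{k-1}+2/n\le(m+1)(a_{k-1}+1/n).
\]
Hence $a_k\le(m+1)^k(a_0+1/n)$. Since $m+1\le6\log n$, we have $b^2(m+1)\le T^2$, and thus
\begin{equation}
\label{eq:pnorm}
\|p^{(k)}/q\|\le T^k\left(\|h\|+b/\sqrt n\right).
\end{equation}
Finally, differentiating $p=hq$ and using~\eqref{eq:pq} gives
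\[
|h'|\le|p'/q|+b|h|,\qquad |h''|\le|p''/q|+2b|h'|+b^2|h|.
\]
The first claim now follows from~\eqref{eq:pq}, and the second from~\eqref{eq:pnorm} and $b\le T$.
\end{proof}

\subsection{Proof of Lemma~\ref{lemm:sampling}}

We use Bernstein's inequality \citep[Chapter~2]{boucheron2013concentration} in the following form. If $K$ takes values in $[0,1]$ and $PK^2\le V$, then for all $\varepsilon>0$,
\begin{equation}
\label{eq:bernstein}
\PP\{|(P_n-P)K|\ge\varepsilon\}\le2\exp\left\{-\frac{n\varepsilon^2}{2(V+\varepsilon)}\right\}.
\end{equation}

\begin{proof}
For $y\in J$, define two windows with values in $[0,1]$,
\[
K_y(z):=\ind\{z\in I,\ 0\le y-z\le1/T\},\qquad \widetilde K_y(z):=\{1-T(y-z)\}K_y(z).
\]
Integrating the $y$-derivative of $\{1-T(y-z)\}g(y)$ over $[z,z+1/T]$ shows that
\[
g(z)\ind_I(z)=\int_J\{Tg(y)K_y(z)-g'(y)\widetilde K_y(z)\}\,dy.
\]
Let $\psi(y):=\max\{|(P_n-P)K_y|,\,|(P_n-P)\widetilde K_y|\}$. By Fubini's theorem,
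\begin{equation}
\label{eq:windows}
|(P_n-P)(g\ind_I)|\le\int_JD_g(y)\psi(y)\,dy.
\end{equation}

By~\eqref{eq:scale}, $\log f_\star$ is $2T$-Lipschitz on $J$, so $f_\star(z)\le e^2f_\star(y)$ whenever $K_y(z)\ne0$. Both windows thus have second moment at most $V(y):=e^2f_\star(y)/T$. Put
\[
\xi(y):=\frac{n\psi(y)^2}{V(y)+\psi(y)},\qquad X:=\frac1{|J|}\int_J\xi(y)\,dy.
\]
As $\xi(y)$ is an increasing function of $\psi(y)$, \eqref{eq:bernstein} gives $\PP\{\xi(y)\ge x\}\le4e^{-x/2}$ for each fixed $y$ and all $x>0$. Integrating this tail yields $\EE[e^{\xi(y)/4}]\le5$, and Jensen's inequality then yields $\EE[e^{X/4}]\le5$.

Solving the quadratic equation that defines $\xi$ gives $\psi\le\sqrt{V\xi/n}+\xi/n$. By Cauchy--Schwarz, the right side of~\eqref{eq:windows} is therefore at most
\[
e\,\|D_g\|\left(\frac{|J|X}{Tn}\right)^{1/2}+\|D_g\|_\infty\frac{|J|X}{n}.
\]
The lemma follows since $|J|\le3T$ and $e\sqrt3\le5$.
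\end{proof}

\subsection{Putting the pieces together: proof of Theorem~\ref{theo:main}}

\begin{proof}
Let $G\in\PM$. We have $\ell'=2hh'+2s_\star'h+2s_\star h'+2h''$. By~\eqref{eq:scale} and $|h|\le2M\le T$,
\[
D_\ell\lesssim T^2|h|+T|h'|+|h''|.
\]
So Lemma~\ref{lemm:derivatives} gives $\|D_\ell\|\lesssim T^2(\|h\|+M/\sqrt n)$ and $\|D_\ell\|_\infty\lesssim T^3$. Also $|\ell(z)|\lesssim M^2+M|z|$ on $\RR$, and hence $|P(\ell\ind_{I^c})|\le\|\ell\|\,P(I^c)^{1/2}\lesssim M^2/n^2$.

Let $A$ be the event that all $Z_i$ lie in $I$. By~\eqref{eq:scale}, $\PP(A^c)\le n^{-3}\le n^{-2}/2$. On $A$ we have $P_n\ell=P_n(\ell\ind_I)$, so~\eqref{eq:excess} and Lemma~\ref{lemm:sampling} give, with universal constants $C_1$ and $C_2$,
\begin{align*}
\|h\|^2-P_n\ell&=(P-P_n)(\ell\ind_I)+P(\ell\ind_{I^c})\\
&\le C_1\left\{T^2\left(\|h\|+\frac M{\sqrt n}\right)\sqrt{\frac Xn}+\frac{T^4X}n+\frac{M^2}{n^2}\right\}\\
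&\le\frac12\|h\|^2+C_2\frac{T^4(1+X)}n.
\end{align*}
The last step is the AM--GM inequality. Neither $A$ nor $X$ depends on $G$, so we may take $G=\hG$, for which $P_n\ell\le0$. Thus
\begin{equation}
\label{eq:final}
\Regret(G_\star,\hG)\le2C_2\,\frac{T^4(1+X)}n\qquad\text{on }A,
\end{equation}
where $T^4=625M^4\log^2n$.

By Markov's inequality, $\PP\{X>4\log(10n^2)\}\le n^{-2}/2$. Together with~\eqref{eq:final} and the bound on $\PP(A^c)$, this proves the first claim. For the second, take expectations in~\eqref{eq:final} using $\EE[X]\le4\log5$. The regret never exceeds $4M^2$, so the event $A^c$ contributes at most $4M^2n^{-3}$.
\end{proof}

\end{document}
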